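\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\Hdim}{\textup{H.dim }}
\newcommand{\nr}[1]{\|#1\|}

\title{Plateaux and sharp regularity of the dimension function for numbers of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta(t)$ be the Hausdorff dimension of the set of numbers whose orbit under the Gauss map stays above $t$. We prove two conjectures of Carminati and Tiozzo: the plateaux of $\eta$ are closures of tuning windows, and $\eta$ is locally H\"older continuous away from the Feigenbaum point. We obtain the optimal modulus of continuity on the whole parameter interval, and show that $-d\log\eta$ is comparable to a Hausdorff measure of variable dimension on the bifurcation set. At a bifurcation point of $\eta$ the local H\"older exponent equals $\eta(t)$. The pointwise exponent can be larger, but by a factor of at most the golden ratio.
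\end{abstract}

\section{Introduction}

The Gauss map $G(x)=\{1/x\}$, $G(0)=0$, shifts the continued fraction expansion $x=[0;a_1,a_2,\dots]$. Carminati and Tiozzo \cite{CT} studied the sets
\[
\BB(t):=\{x\in[0,1] : G^k(x)\ge t\ \ \forall k\ge0\},\qquad
\EE:=\{x\in[0,1] : x\in\BB(x)\}.
\]
For example, $\BB(\frac1{N+1})$ consists of the irrationals with partial quotients at most $N$. The set $\EE$ is the bifurcation locus of the family $\BB(t)$. Our subject is the function
\[
\eta(t):=\Hdim\BB(t),
\]
which decreases from $\eta(0)=1$ and first vanishes at the \emph{Feigenbaum point} $c_F=[0;2,1,1,2,2,2,1,1,\dots]=0.38674\ldots$

A rational $r\in(0,1)$ is \emph{extremal} if $G^k(r)>r$ whenever $k\ge1$ and $G^k(r)\ne0$. If $r=[0;S_0]=[0;S_1]$ are its expansions of even and odd length, its \emph{tuning window} is
\[
W_r:=\big[\,[0;S_1\overline{S_0}],\ [0;\overline{S_0}]\,\big).
\]
The main theorem of \cite{CT} (Theorem 1.6 there) has three parts: $\eta$ is continuous; $\eta(t)=\Hdim(\EE\cap[t,1])$; and $\eta$ is constant on $W_r$ for every extremal $r<c_F$. The introduction of \cite{CT} conjectures that $\eta$ is locally H\"older on $[0,1]\setminus\{c_F\}$, and that tuning windows account for all intervals of constancy in $[0,c_F)$.

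\medskip
\noindent\textbf{The dimension function.}
We prove a sharp form of each of the three parts, and both conjectures with them. A \emph{plateau} is a maximal nondegenerate interval on which $\eta$ is constant. For $X\subset[0,c_F)$ put
\[
\HH^\eta(X):=\lim_{\delta\to0}\ \inf\Big\{\sum_i(v_i-u_i)^{\eta(u_i)} : X\subset\bigcup_i[u_i,v_i],\ 0<v_i-u_i\le\delta\Big\},
\]
where $u_i\in[0,c_F)$. This is Carath\'eodory's construction of a Hausdorff measure, with a dimension that depends on the point. It gives a Borel measure without atoms.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item For all $0\le t<u\le1$,
\begin{equation}\label{holder}
\eta(t)-\eta(u)\le C\,\eta(t)\,(u-t)^{\eta(t)}.
\end{equation}
Every open interval on which $\eta$ is not constant contains arbitrarily close points $t<u<c_F$ with $\eta(t)-\eta(u)\ge C^{-1}\eta(t)(u-t)^{\eta(t)}$.
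\item For all $0\le t<u<c_F$,
\[
C^{-1}\,\HH^\eta(\EE\cap[t,u])\le\log\frac{\eta(t)}{\eta(u)}\le C\,\HH^\eta(\EE\cap[t,u]).
\]
\item The plateaux of $\eta$ are $[c_F,1]$ and the maximal elements, under inclusion, of the family $\{\overline{W_r} : r<c_F\text{ extremal}\}$.
\end{enumerate}
\end{theorem}

The constant does not degenerate at $0$ or at $c_F$. Taking $u=c_F$ in \eqref{holder} recovers the bound $\eta(t)=O(1/|\log(c_F-t)|)$ of \cite[Theorem 1.8]{CT}.

Let $\DD\subset\EE$ be the set of points where $\eta$ is not locally constant. The \emph{local H\"older exponent} at $t$ is the supremum of the $\beta\ge0$ for which $\eta$ is $\beta$-H\"older on some neighbourhood of $t$. Part (1) and continuity immediately give:

\begin{corollary}
The function $\eta$ is locally H\"older on $[0,1]\setminus\{c_F\}$. Its local H\"older exponent at every $t\in\DD$ equals $\eta(t)$.
\end{corollary}

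The equality of dimensions in \cite{CT} also localizes, and holds for the smaller set $\DD$.

\begin{corollary}\label{sections}
If $\eta(u)<\eta(t)$, then $\Hdim(\DD\cap[t,u])=\Hdim(\EE\cap[t,u])=\eta(t)$.
\end{corollary}

\medskip
\noindent\textbf{Pointwise exponents.}
A finer measure of regularity is
\[
\alpha(t):=\liminf_{u\to t}\frac{\log|\eta(u)-\eta(t)|}{\log|u-t|},
\]
together with its one-sided version $\alpha^+(t)$, in which $u\downarrow t$. One might expect $\alpha=\eta$ on all of $\DD$. This is false, but the excess is bounded. Let $\phi=\frac{1+\sqrt5}2$.

\begin{theorem}\label{pointwise}
\begin{enumerate}
\item For Lebesgue almost every $d\in(0,1)$, the parameter $t$ with $\eta(t)=d$ has $\alpha(t)=\alpha^+(t)=d$.
\item For every $t\in\DD\cap(0,c_F)$ one has $\eta(t)\le\alpha(t)\le\phi\,\eta(t)$. If $t$ is not the left endpoint of a plateau, then also $\alpha^+(t)\le\phi\,\eta(t)$.
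\item The Fibonacci parameter $t_*=[0;3,1,1,2,1,3,2,\dots]$ of \S\ref{S:fib} lies in $\DD$, and
\[
\alpha^+(t_*)=\phi\,\eta(t_*),\qquad \alpha(t_*)\ge1.05\,\eta(t_*).
\]
\end{enumerate}
\end{theorem}

Thus both bounds on $\alpha^+$ are optimal. We do not determine the supremum of the two-sided ratio $\alpha/\eta$, which lies between $1.05$ and $\phi$.

\medskip
\noindent\textbf{The drop in dimension.}
The period-doubling windows cut $[0,c_F)$ at points $0=\omega_0<\omega_1<\dots$ which converge to $c_F$. All our results rest on one estimate: when the hole grows, the dimension drops in proportion to the Hausdorff measure of the part of $\BB(t)$ that it covers.

\begin{proposition}\label{drop}
If $\omega_n<t<u<\omega_{n+1}$, then
\[
\eta(t)-\eta(u)\asymp\eta(t)\,\HH^{\eta(t)}\big(\BB(t)\cap[t,u]\big).
\]
\end{proposition}

Here $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The proof has three steps.
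\begin{enumerate}
\item For each $n$ we replace $G$ by a first return map with full branches, two of which never meet the hole (Section \ref{S:prel}).
\item We show that the words along which an interval fails to cover a branch have exponentially small total weight, uniformly in $n$ and $t$ (\S\ref{S:growth}).
\item We decompose $\BB(t)$ by the time of first entry into $[t,u)$, and estimate the resulting series (\S\ref{S:drop}).
\end{enumerate}

\medskip
\noindent\textbf{Relation to other work.}
Urba\'nski \cite{Ur} initiated the study of such dimension functions for expanding circle maps. The identity between H\"older exponent and dimension was proved for $x\mapsto dx\bmod1$ in \cite{CT3}, and for the entropy of unimodal maps in \cite{Ti}. Recent analogues concern $\beta$-transformations \cite{KLX} and core entropy \cite{Ke}; see also \cite{BR,DM}. Entropy plateaux are described in \cite{Do,ABK}. These results deal with entropy, or with maps of constant slope, for which dimension is a multiple of entropy. No such reduction is available for $G$. Liu and Liao \cite{LL} treat the Gauss map with a hole at $1$, and obtain a devil's staircase. We know of no earlier proof of either conjecture of \cite{CT}.

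Several of our tools adapt known ideas. Follower intervals and cuts come from Hofbauer's tower and kneading map \cite{Ho}, and the Fibonacci combinatorics is that of \cite{LM}. Lemma \ref{growth} is a growth lemma of the kind used for maps with singularities \cite{CM}. The lower bound for Hausdorff measure follows McLaughlin \cite{Mc}. Proposition \ref{drop} is a uniform, two-sided counterpart of the first-order asymptotics for shrinking holes in \cite{KL,FP}.

\section{Preliminaries}\label{S:prel}

\subsection{Strings and known facts}

For a finite string $S$ of positive integers, $f_S(x)=S\cdot x$ is the number obtained by placing $S$ before the expansion of $x\in[0,1]$. We call $S$ \emph{even} or \emph{odd} according to its number of digits; $f_S$ is increasing or decreasing accordingly. Put $I(S):=S\cdot[0,1]$. The two expansions of a rational in $(0,1)$ are \emph{conjugate} strings, written $S$ and $S'$.

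Let $q(S)$ be the denominator of $[0;S]$, and put $\nr S:=q(S)^{-2}$, $\nr\emptyset:=1$. One has $|f_S'(x)|=(q(S)+\tilde qx)^{-2}$ with $0\le\tilde q\le q(S)$. Hence
\begin{equation}\label{dist}
\tfrac14\nr S\le|f_S'|\le\nr S,\qquad \tfrac14\nr S\nr V\le\nr{SV}\le\nr S\nr V .
\end{equation}
We use the following published results.
\begin{itemize}
\item[(F1)] The function $\eta$ is continuous and vanishes on $[c_F,1]$. It is locally constant off the closed set $\EE$, and constant on $W_r$ for $r<c_F$ extremal \cite[Proposition 1.2, Theorems 1.6 and 1.8]{CT}.
\item[(F2)] In each component of $[0,c_F]\setminus\EE$, the rational of least denominator is extremal \cite[\S3.1]{CT}.
\item[(F3)] $1-\eta(t)\lesssim t$. This follows by monotonicity from Hensley's formula $\eta(\frac1{N+1})=1-\frac6{\pi^2N}+o(\frac1N)$ \cite{He}.
\item[(F4)] Suppose that finitely many contractions $f_i$ map their limit set to disjoint sets, and $|f_i'|\ge c_i$. If the limit set has dimension at most $s$, then $\sum c_i^s\le1$ \cite[Proposition 9.7]{Fa}.
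\end{itemize}

\subsection{First return maps}

Let $Z_0=(1)$, $Z_1=(2)$ and $Z_{n+1}=Z_nZ_n'$ for $n\ge1$. These strings are odd, and $Z_{n+1}'=Z_nZ_n$ for $n\ge0$. Put
\[
\gamma_n:=[0;\overline{Z_n}],\qquad\omega_0:=0,\qquad\omega_{n+1}:=Z_{n+1}\cdot\gamma_n .
\]
Both sequences tend to $c_F$. We have $\gamma_0=g:=\phi^{-1}$, $\gamma_1=\sqrt2-1$ and $\omega_1=g^2$.

Fix a \emph{level} $n\ge0$, and write $\gamma=\gamma_n$, $J=J_n=[0,\gamma_n]$. For $a\ge1$, let $A_a=(a)$ if $n=0$, and $A_a=Z_n(Z_n')^{a-1}$ if $n\ge1$. The \emph{letters} of level $n$ are the strings
\[
b_{2a-1}:=A_aZ_n,\qquad b_{2a}:=A_{a+1}\qquad(a\ge1).
\]
In particular $b_1=Z_{n+1}'$ and $b_2=Z_{n+1}$. A \emph{word} $w$ is a finite sequence of letters. We write $|w|$ for its number of letters, and $wJ$ for the \emph{cylinder} $w\cdot J$. Prefixes and suffixes of a word consist of whole letters.

\begin{lemma}\label{tile}
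The intervals $b_1J,b_2J,\dots$ tile $(\omega_n,\gamma]$ from right to left, with
\[
b_1\cdot\gamma=\gamma,\qquad b_{2a-1}\cdot0=b_{2a}\cdot0,\qquad b_{2a}\cdot\gamma=b_{2a+1}\cdot\gamma,
\]
and $b_1J\cup b_2J=[\omega_{n+1},\gamma]$. If a nonempty string $V$ is obtained from a letter by deleting at least one initial digit, then $V\cdot J\subset[\gamma,1]$.
\end{lemma}

\begin{proof}
The strings $b_{2a-1}$ and $b_{2a}$ are conjugate, the first even and the second odd. Also $Z_n\cdot\gamma=\gamma$, and $A_a\cdot\gamma\to\omega_n$. This gives the first statement. It follows that $\omega_n<\omega_{n+1}<\gamma_{n+1}<\gamma_n$, since $\gamma_{n+1}$ is the fixed point of $f_{b_2}$.

We prove the second statement by induction on $n$. For $n=0$ the only possibility is $V=(1)$, and $V\cdot J=[g,1]$. For $n\ge1$, a letter is made of blocks $Z_n$, $Z_n'$, which are letters of level $n-1$. If $V$ starts inside a block, then $V\cdot J_{n-1}\subset[\gamma_{n-1},1]$ by induction. Otherwise either $V=Z_n$ and $V\cdot J=[\gamma,Z_n\cdot0]$, or $V$ begins with $Z_n'$ and $V\cdot J$ lies to the right of $Z_n\cdot0$.
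\end{proof}

Thus $T(b\cdot y):=y$ defines a map $T:(\omega_n,\gamma]\to J$. Since $\gamma>c_F>1/3$, we have $|wJ|\asymp\nr w$. For $\omega_n<t<\omega_{n+1}$, put
\[
K(t):=\BB(t)\cap J,
\]
and let $\AAA_t$ be the finite set of letters $b$ such that $bJ$ meets $(t,\gamma]$. By Lemma \ref{tile}, for $y\in J$,
\begin{equation}\label{inv}
b\cdot y\in K(t)\iff y\in K(t)\ \text{ and }\ b\cdot y\ge t .
\end{equation}
The set $\BB(t)\setminus\BB(\gamma)$ is covered by countably many M\"obius images of $K(t)$, and $\eta(\gamma)=0$. Therefore $\Hdim K(t)=\eta(t)$.

\subsection{The sizes of the letters}

Put $\Lambda_0:=(2+g)^2$, and $\Lambda_n:=2q(Z_{n+1})^2$ for $n\ge1$. Write $\Lambda=\Lambda_n$, and define $\sigma=\sigma_n$ by $\Lambda^\sigma=2$.

\begin{lemma}\label{sizes}
Let $\omega_n<t<\omega_{n+1}$ and $s=\eta(t)$.
\begin{itemize}
\item[(i)] $\Lambda^{-1}\le\nr{b_1}\le\Lambda^{-2/3}$, $\ \nr{b_3}\le\Lambda^{-9/8}$, and $\Lambda^{-1}\nr{b_i}\le\nr{b_{i+1}}\le\nr{b_i}$ for all $i$.
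\item[(ii)] $\sigma\le s\le4\sigma$.
\item[(iii)] $\sum_{b\in\AAA_t}\nr b^{9s/10}\lesssim1$.
\item[(iv)] For every $\mathcal S\subset\AAA_t$, $\ \sum_{b\in\mathcal S}\nr b^s\lesssim\big(\sum_{b\in\mathcal S}|bJ|\big)^s$.
\end{itemize}
\end{lemma}

\begin{proof}
On $J$ we have $|f_{b_1}'|,|f_{b_2}'|\ge\Lambda^{-1}$. Indeed, for $n=0$ both equal $(2+x)^{-2}$, and for $n\ge1$ we have $(1+\gamma)^2\le2$. The limit set of these two maps lies in $K(t)$, so $s\ge\sigma$ by (F4).

Let $n=0$. Then $q(b_{2a-1})=q(b_{2a})=a+1$ and $\Lambda=6.854\ldots$ This gives (i), and also $4\sigma>1$. The sum in (iii) is dominated by a convergent series if $s\ge2/3$. If $s<2/3$, it has boundedly many terms by (F3). For $b\in\AAA_t$ we have $q(b)\le2/t$, so $\nr b^s\lesssim\nr b$ by (F3). This gives (iv), since $\sum|bJ|\le1$.

Let $n\ge1$, and put $q=q(Z_n)\ge2$, $Q=q(Z_{n+1})\in[q^2,2q^2]$. Then $q(b_1)=q(b_2)=Q$, and $q\le q(b_{i+2})/q(b_i)\le2q$. Part (i) follows; in particular $(qQ)^2\ge(2Q^2)^{9/8}$ because $q^{3/2}\ge2^{11/8}$. Next, $\Lambda\le8q^4\le q^7$, so $q^{-2\sigma}\le2^{-2/7}$. Hence $\nr{b_{i+2}}^\sigma\le2^{-2/7}\nr{b_i}^\sigma$, which gives (iii) and (iv). Finally $\sum_b\nr b^{4\sigma}\le2\sum_{a\ge2}2^{-8a/7}<1$, so $s\le4\sigma$.
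\end{proof}

\section{Follower intervals}

In this section $\omega_n<t<\omega_{n+1}$, and $m=m_t$ is the restriction of $\HH^{\eta(t)}$ to $K(t)$. All implied constants are independent of $n$ and $t$.

\begin{definition}
For a closed interval $D\subset J$ and a word $w$, the \emph{follower interval} is
\[
D_w:=\{y\in J : w\cdot y\in D,\text{ and }v\cdot y\ge t\text{ for all nonempty suffixes }v\text{ of }w\}.
\]
The word $w$ is \emph{allowed from $D$} if $D_w$ is nondegenerate. It is \emph{free} (or $t$-free) if $J_w=J$. The \emph{children} of $D$ are the nondegenerate intervals $D_b$, where $b$ is a letter. We call $D$ \emph{wide} if one of its children is $J$, and \emph{narrow} otherwise.
\end{definition}

Note that $D_{vw}=(D_v)_w$. By \eqref{inv}, $K(t)\cap D\cap wJ=w\cdot(K(t)\cap D_w)$, so
\begin{equation}\label{conf}
m(D\cap wJ)\asymp\nr w^{\eta(t)}\,m(D_w).
\end{equation}
The cylinders of the words of length $k$ allowed from $D$ cover $K(t)\cap D$, up to finitely many points.

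If $D$ is narrow, then $D\cap[t,\gamma]$ contains no interval $bJ$, so $D$ has at most two children. If it has two, Lemma \ref{tile} leaves two cases:
\begin{itemize}
\item[(a)] the letters are $b_{2a-1},b_{2a}$, and both children have the form $[0,x]$;
\item[(b)] the letters are $b_{2a},b_{2a+1}$, and both children have the form $[x,\gamma]$.
\end{itemize}
If $D$ is wide, at most two children differ from $J$, and the letter of each is adjacent to a letter whose child is $J$. So Lemma \ref{sizes}(i) gives, for $\sigma\le s\le4\sigma$,
\begin{equation}\label{wide}
\sum_{b\text{ allowed from }D}\nr b^s\lesssim\sum_{b\,:\,D_b=J}\nr b^s\qquad(D\text{ wide}).
\end{equation}

\subsection{A growth lemma}\label{S:growth}

Let $\NNN(D)$ be the set of words $w$ allowed from $D$ such that $D_v$ is narrow for every prefix $v\ne w$ of $w$, the empty prefix included. Put $\theta:=2^{-1/15}$.

\begin{lemma}\label{growth}
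For every $D$, every $s\ge\sigma$ and every $k\ge0$,
\[
\sum_{w\in\NNN(D),\ |w|=k}\nr w^s\lesssim\theta^k .
\]
\end{lemma}

\begin{proof}
Let $\rho=9\sigma/10$. Give a letter $b$ the weight $\nr b^\rho$, and a word the product of the weights of its letters. By Lemma \ref{sizes}(i), every letter has weight at most $\lambda:=2^{-3/5}<2/3$, and for $i\ge3$ the letter $b_i$ has weight at most $\nu:=2^{-81/80}<1/2$.

Let $S(D)$ be the total weight of the words of length at most $k$ in $\NNN(D)$. If $D$ is wide, then $S(D)=1$. If $D$ is narrow, then $S(D)\le1+\sum\nr b^\rho S(D_b)$, summed over its children. Let $Y$, $Y_0$ and $Y_\gamma$ be the suprema of $S$ over all intervals, over those of the form $[0,x]$, and over those of the form $[x,\gamma]$. They are at most $2^{k+1}$, hence finite.

A narrow interval $[x,\gamma]$ lies in $b_1J$, and its only child has the same form. So $Y_\gamma\le1+\lambda Y_\gamma$, and $Y_\gamma\le3$. Put $Y_*=\max\{Y_0,3\}$. By the alternatives (a) and (b), $Y\le\max\{1+\lambda Y,\,1+2Y_*\}$, so $Y\le1+2Y_*$.

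Now let $D=[0,x]$ be narrow. Since $t<\omega_{n+1}$, the leftmost letter allowed from $D$, if there is one, is $b_i$ with $i\ge3$. If $D$ has one child, then $S(D)\le1+\nu Y$. In case (a) both letters have index at least $3$, so $S(D)\le1+2\nu Y_0$. In case (b), $S(D)\le7$. Hence $Y_*\le\max\{2+2\nu Y_*,\,7\}$. As $2\nu<1$, both $Y_*$ and $Y$ are bounded by an absolute constant.

Finally, if $|w|=k$, then $\nr w\le\Lambda^{-2k/3}$, so $\nr w^s\le\theta^k\nr w^\rho$.
\end{proof}

For $k\ge0$ define
\[
a_k(s):=\sum_{|w|=k,\ w\text{ allowed from }J}\nr w^s,\qquad p_k(s):=\sum_{|w|=k,\ w\text{ free}}\nr w^s .
\]

\begin{lemma}\label{sums}
For $\sigma\le s\le4\sigma$ we have $a_k(s)\lesssim\sum_{j=0}^k\theta^{k-j}p_j(s)$. Moreover $1\le a_k(\eta(t))\lesssim1$, and every finite family of cylinders $wJ$ covering $K(t)$ satisfies $\sum\nr w^{\eta(t)}\ge1$.
\end{lemma}

\begin{proof}
Let $w\ne\emptyset$ be allowed from $J$. Since $J$ is wide, there is a longest prefix $v\ne w$ with $J_v$ wide. Then $w=vb\tilde w$ with $\tilde w\in\NNN(J_{vb})$. Sum over $\tilde w$ by Lemma \ref{growth}, and then over $b$ by \eqref{wide}. This proves the first claim.

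Order the free words of length $k\geq1$ by the position of their cylinders, and take them alternately. This gives two families, each with disjoint cylinders and with limit set in $K(t)$. By (F4), $p_k(\eta(t))\le8$. Hence $a_k(\eta(t))\lesssim1$.

Suppose a finite cover had $\sum\nr w^{\eta(t)}<1$. Then $\sum\nr w^s<1$ for some $s<\eta(t)$. By \eqref{inv}, the $j$-fold concatenations of its words also cover $K(t)$, for every $j$. This gives $\Hdim K(t)\le s$, a contradiction. Finitely many points can be covered by arbitrarily small cylinders, so $a_k(\eta(t))\ge1$ as well.
\end{proof}

\subsection{The Hausdorff measure of $K(t)$}

\begin{lemma}\label{measure}
Let $s=\eta(t)$.
\begin{itemize}
\item[(i)] $m(J)\asymp1$, and $m(U)\lesssim|U|^s$ for every interval $U$.
\item[(ii)] For every $D$ and $k$, $\ \sum\nr w^s\lesssim m(D)+\theta^k$, where the sum is over the words of length $k$ allowed from $D$.
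\item[(iii)] If $m(D)>0$, then $D$ contains the cylinder of a free word.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We claim that for every nondegenerate interval $U$, the set $K(t)\cap U$ is covered by finitely many cylinders with $\sum\nr w^s\lesssim|U|^s$.

If $U=[0,x]$ with $x\ge t$, use the letters $b\in\AAA_t$ whose cylinders meet $U$. These cylinders lie in $[0,2x]$, so Lemma \ref{sizes}(iv) applies. If $U=[x,\gamma]$, let $j$ be maximal with $U\subset b_1^jJ$. Then $U\supset b_1^{j+1}J$, so $\nr{b_1^j}\lesssim\Lambda|U|$, and $\Lambda^s\le16$.

In general we may assume that $U$ is closed, with distinct endpoints in $K(t)$. Let $w$ be the longest word with $U\subset wJ$. Then $f_w^{-1}(U)\subset[t,\gamma]$ is a union of whole intervals $bJ$ and of at most two pieces of the form $b\cdot[0,x]$ or $b\cdot[x,\gamma]$. The claim follows from Lemma \ref{sizes}(iv), the two special cases and \eqref{dist}.

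Lemma \ref{sums} gives $m(J)\le\liminf_k a_k(s)\lesssim1$. With \eqref{conf} and the claim, this gives $m(U)\lesssim|U|^s$. Next, any cover of the compact set $K(t)$ by open intervals $U_i$ has a finite subcover. The claim and Lemma \ref{sums} then give $\sum|U_i|^s\gtrsim1$. So $m(J)\gtrsim1$.

(ii) The words in $\NNN(D)$ contribute $O(\theta^k)$. Every other word has a shortest prefix $v$ with $D_v$ wide, and $|v|<k$. By Lemma \ref{sums}, \eqref{wide}, \eqref{conf} and (i), the words with a given $v$ contribute
\[
\lesssim\nr v^s\sum_{b\,:\,D_{vb}=J}\nr b^s\lesssim m(D\cap vJ).
\]
The cylinders $vJ$ have disjoint interiors, so (ii) follows.

(iii) If no $D_w$ equals $J$, then every word allowed from $D$ lies in $\NNN(D)$. Hence $m(D)\lesssim\theta^k$ for all $k$.
\end{proof}

The next lemma describes the intervals of small measure.

\begin{lemma}\label{split}
There is $c_t>0$ such that every interval $D=[x,x']$ with distinct endpoints in $K(t)$ satisfies one of the following.
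\begin{itemize}
\item[(i)] $m(D)\ge c_t|D|^{\eta(t)}$.
\item[(ii)] There are an odd word $R$ and an even word $R'$, which differ only in their last letters and are conjugate as strings, and points $y,y'\in K(t)$, such that
\[
x=R\cdot y,\quad x'=R'\cdot y',\quad D_R=[0,y],\quad D_{R'}=[0,y'].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the longest word with $D\subset wJ$. The endpoints of $D$ lie in $K(t)$, so $D_w=f_w^{-1}(D)\subset[t,\gamma]$. This interval has at least two children. If it is wide, (i) follows from \eqref{conf}, because $\AAA_t$ is finite.

Suppose it is narrow. An interval $[z,\gamma]$ contains a cylinder $b_1^jJ$ with $\nr{b_1^j}\ge(\gamma-z)/4\Lambda$, and $b_1^j$ is free. So $m([z,\gamma])\gtrsim(\gamma-z)^{\eta(t)}$, and case (b) gives (i). Case (a) is (ii).
\end{proof}

\subsection{The drop in dimension}\label{S:drop}

\noindent\textit{Proof of Proposition \ref{drop}.}
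Put $s=\eta(t)$ and $s'=\eta(u)$; both lie in $[\sigma,4\sigma]$. Let $a_k$ and $p_k$ be the sums defined for the parameter $u$. We first show that
\begin{equation}\label{series}
\sum_{k\ge0}p_k(s)\asymp\sum_{k\ge0}a_k(s)\asymp\frac{\sigma}{s-s'},
\end{equation}
where both series diverge if $s=s'$. The first comparison is Lemma \ref{sums}. The upper bound in the second follows from
\begin{equation}\label{decay}
a_k(s)\le a_k(s')\,\Lambda^{-2k(s-s')/3}\lesssim2^{-2k(s-s')/3\sigma}.
\end{equation}
For the lower bound, let $s''=9s'/10$ and write $s'=\beta s+(1-\beta)s''$. Lemma \ref{sizes}(iii) gives $a_k(s'')\le C_0^k$ for an absolute $C_0>1$. By H\"older's inequality,
\[
1\le a_k(s')\le a_k(s)^\beta a_k(s'')^{1-\beta},\qquad\text{so}\qquad a_k(s)\ge C_0^{-10k(s-s')/s'} .
\]
Summing over $k$ proves \eqref{series}.

Now let $m=m_t$ and $X=K(t)\cap[t,u)$. If $w$ is $u$-free, then $w\cdot X\subset K(t)$, and the $T$-orbits of its points first enter $[0,u)$ at time $|w|$. So these sets are pairwise disjoint up to finite sets, and
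\[
1\gtrsim m(J)\gtrsim m(X)\sum_kp_k(s).
\]
Thus $\sigma\,m(X)\lesssim s-s'$. This settles the case $s=s'$.

If $s>s'$, then $m(K(u))=0$. Apart from countably many exceptions, every point of $K(t)\setminus K(u)$ is $w\cdot y$, where $y\in X$ and $w$ is allowed from $J$ for the parameter $u$. Hence
\[
1\lesssim m(J)\le m(X)\sum_ka_k(s),
\]
and $s-s'\lesssim\sigma\,m(X)$. \qed

\section{The dimension function}

\subsection{H\"older continuity}

The following notion is a variant of the dominant strings of \cite{CT}.

\begin{definition}
A nonempty word $w$ is \emph{dominant} if $\min vJ\ge\min wJ$ for every nonempty suffix $v$ of $w$.
\end{definition}

If $w$ is dominant and $wJ=[t,u]\subset(\omega_n,\omega_{n+1})$, then $w$ is $t$-free. So Proposition \ref{drop} and \eqref{conf} give
\begin{equation}\label{dom}
\eta(t)-\eta(u)\gtrsim\eta(t)\nr w^{\eta(t)}\ge\eta(t)(u-t)^{\eta(t)} .
\end{equation}

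\noindent\textit{Proof of Theorem \ref{main}(1).}
If $t\ge c_F$, \eqref{holder} is trivial. Let $t\in[\omega_n,\omega_{n+1})$, and put $s=\eta(t)$, $\delta=u-t$. If $u\le\omega_{n+1}$, then \eqref{holder} follows from Proposition \ref{drop}, Lemma \ref{measure}(i) and continuity.

Suppose $\omega_{n+1}<u\le\omega_{n+2}$. Put $s'=\eta(\omega_{n+1})\ge s/4$, $\varepsilon=(s-s')/s'$ and $x=\delta^{s'}$. The previous case gives $\varepsilon\lesssim\delta^s$ and $s'-\eta(u)\lesssim s'x$. Note that $\delta^s=x^{1+\varepsilon}$. If $x^\varepsilon\ge1/2$, then $x\le2\delta^s$. Otherwise $x<2^{-1/\varepsilon}\le\varepsilon\lesssim\delta^s$. In both cases \eqref{holder} follows.

Suppose $u>\omega_{n+2}$. Then $[t,u]$ contains the cylinder of the letter $b_3$ of level $n+1$, so $\delta\gtrsim\Lambda_{n+1}^{-2}$. Also $s\le4\eta(\omega_{n+1})\le16\sigma_{n+1}$. Hence $\delta^s\gtrsim1$, and \eqref{holder} holds.

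For the converse, an open interval on which $\eta$ is not constant contains points $\omega_n<t_1<u_1<\omega_{n+1}$ with $\eta(t_1)>\eta(u_1)$, for some $n$. By Proposition \ref{drop} and Lemma \ref{measure}(iii), there is a $t_1$-free word $w$ with $wJ\subset[t_1,u_1]$. The word $wb_1^j$ is also $t_1$-free. Among its nonempty suffixes choose $v$ with $\min vJ$ smallest. Then $v$ is dominant, and $t_1\le\min vJ\le u_1$. Since $u_1<\omega_{n+1}$, the word $v$ is not a power of $b_1$, so $|v|>j$. Apply \eqref{dom} to $v$ for $j$ large. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{sections}.}
The upper bound holds because $\DD\cap[t,u]\subset\EE\cap[t,u]\subset\BB(t)$. Choose $v\in(t,u]$ with $0<\eta(v)<\eta(t)$. On $[t,v]$ the function $\eta$ is H\"older with exponent $\eta(v)$, and $\eta(\DD\cap[t,v])$ contains an interval. Hence $\Hdim(\DD\cap[t,v])\ge\eta(v)$. Now let $\eta(v)$ tend to $\eta(t)$. \qed

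\subsection{The measure of the bifurcation locus}

Let $\mu$ be the measure with $\mu([t,u])=\eta(t)-\eta(u)$. It has no atoms and is carried by $\EE$.

\medskip
\noindent\textit{Proof of Theorem \ref{main}(2).}
Both sides are additive over adjacent intervals, so we may assume $\omega_n<t<u<\omega_{n+1}$. By Lemma \ref{sizes}(ii), we must then show that
\[
\mu([t,u])\asymp\sigma\,\HH^\eta(\EE\cap[t,u]).
\]
The inequality $\lesssim$ follows by applying \eqref{holder} to each interval of a fine cover.

For the other inequality, divide $[t,u]$ into $N$ equal intervals $[t_i,t_{i+1}]$, and put $s_i=\eta(t_i)$. Let $k=\lceil30\log_2N\rceil$, so that $\theta^k\le N^{-2}$. Let $\mathcal W_i$ be the set of words of length $k$ allowed from $[t_i,t_{i+1}]$ for the parameter $t_i$. Since $\EE\cap[t_i,t_{i+1}]\subset K(t_i)$, the intervals
\[
U=wJ\cap[t_i,t_{i+1}],\qquad w\in\mathcal W_i,
\]
cover $\EE\cap[t,u]$ up to finitely many points.

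All letters involved lie in $\AAA_t$, so $\nr w\ge\kappa^k$ for some $\kappa=\kappa(t)>0$. By \eqref{holder}, $s_i-s_{i+1}\lesssim N^{-\sigma}$. Therefore, for $N$ large,
\[
|U|^{\eta(\min U)}\le\nr w^{s_{i+1}}\le2\nr w^{s_i}.
\]
By Lemma \ref{measure}(ii) and Proposition \ref{drop},
\[
\sum_U|U|^{\eta(\min U)}\lesssim\sum_i\big(m_{t_i}([t_i,t_{i+1}])+\theta^k\big)\lesssim\frac{\mu([t,u])}\sigma+\frac1N .
\]
Letting $N\to\infty$ finishes the proof. \qed

\subsection{Plateaux}\label{S:plat}

\noindent\textit{Proof of Theorem \ref{main}(3).}
By Lemma \ref{sizes}(ii), $\eta>0$ on $[0,c_F)$, so $[c_F,1]$ is a plateau. By (F1), it suffices to show that any other plateau $D=[t,u]$ is contained in some $\overline{W_r}$ with $r<c_F$ extremal.

The words $b_i$ ($i\ge4$) and $b_3b_1^jb_2$ ($j\ge0$) are dominant. Their cylinders lie in $(\omega_n,\omega_{n+1})$ and accumulate at $\omega_n$ and $\omega_{n+1}$, respectively. By \eqref{dom}, no plateau contains a point $\omega_n$. So $D\subset(\omega_n,\omega_{n+1})$ for some $n$.

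By maximality $t,u\in\EE$, hence $t,u\in K(t)$. By Proposition \ref{drop},
\[
m_t([0,x])=0\iff x\le u .
\]
In particular $m_t(D)=0$, so case (ii) of Lemma \ref{split} holds: $t=R\cdot y$ and $u=R'\cdot y'$. By \eqref{conf}, both $[0,y]$ and $[0,y']$ have measure zero. Hence $y,y'\le u$. But $y'$ is an iterate of $u\in\EE$, so $y'=u$. It follows that
\[
u=[0;\overline{R'}],\qquad t\ge R\cdot u=[0;R\,\overline{R'}].
\]

It remains to check that $r:=R\cdot0=R'\cdot0$ is extremal. Any other rational in $(t,u)$ is $R\cdot z$ or $R'\cdot z$ with $0<z<1$, and so has a larger denominator. The component of $[0,c_F]\setminus\EE$ containing $r$ lies in $(t,u)$, so $r$ is its rational of least denominator. By (F2), $r$ is extremal. Also $r<u<c_F$, and $D\subset\overline{W_r}$. \qed

\section{Pointwise exponents}

In this section implied constants may depend on the parameter under consideration. The bound $\alpha^+(t)\ge\alpha(t)\ge\eta(t)$ follows from \eqref{holder}.

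\subsection{Typical parameters}

\noindent\textit{Proof of Theorem \ref{pointwise}(1).}
The image of $\mu$ under $\eta$ is Lebesgue measure, so we must show $\alpha^+(t)\le\eta(t)$ for $\mu$-almost every $t$. Fix $[t_1,t_2]\subset(\omega_n,\omega_{n+1})$ and $\beta'>\beta>\eta(t_1)$. For the parameter $t_1$ we have $\sum_ja_j(\beta)<\infty$, as in \eqref{decay}.

Consider the words allowed from $J$ for which $\nr w\le2^{-k}$, and which have no shorter prefix with this property. They satisfy $\nr w\gtrsim2^{-k}$, so there are $O(2^{k\beta})$ of them. Their cylinders cover $K(t_1)$ up to finitely many points. Hence only $O(2^{k\beta})$ dyadic intervals of length $2^{-k}$ meet $[t_1,t_2]$ in positive $\mu$-measure.

In each such interval, the points $t$ with $\mu([t,t+2^{-k}])<2^{-k\beta'}$ form a set of $\mu$-measure at most $2^{-k\beta'}$. By the Borel--Cantelli lemma, $\alpha^+(t)\le\beta'$ for $\mu$-almost every $t\in[t_1,t_2]$. Now let $\beta'\downarrow\eta(t_1)$, and use arbitrarily short intervals $[t_1,t_2]$. \qed

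\subsection{The upper bound}

We prove Theorem \ref{pointwise}(2), beginning with two special cases.

If $t=\omega_n$ with $n\ge1$, then $\max b_iJ-\omega_n\lesssim\nr{b_i}$, by the geometric decay of $\nr{b_i}$. Applying \eqref{dom} to the letters $b_i$ gives $\alpha^+(t)\le\eta(t)$.

Suppose $[t,u]$ is a plateau. By \S\ref{S:plat}, $u=R'\cdot u$ and $t=R\cdot u$. Fix a small $\varepsilon\in(0,u-t)$. By Proposition \ref{drop} and Lemma \ref{measure}(iii), there is a $u$-free word $v$ with $vJ\subset[u,u+\varepsilon]$. Put $w_j=R(R')^jv$. Then $w_jJ$ lies to the left of $t$, within distance $O(\nr{w_j})$. For $j$ large, the cylinders of all nonempty proper suffixes of $w_j$ lie to the right of $t$:
\begin{itemize}
\item for suffixes of $v$, because $v$ is $u$-free;
\item for the other suffixes of $(R')^jv$, because their cylinders lie within $\varepsilon$ of an iterate of $u$;
\item for suffixes which start inside $R$, because their cylinders converge to iterates of $t$, and $t\in\EE$ is not periodic.
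\end{itemize}
So $w_j$ is dominant, and \eqref{dom} gives $\alpha(t)\le\eta(t)$.

\medskip
In the remaining case, $t\in\EE\cap(\omega_n,\omega_{n+1})$ and $\eta(x)<\eta(t)$ for all $x>t$. Put $s=\eta(t)$ and $\psi(x)=m_t([0,x])$. By Proposition \ref{drop}, $\psi(x)>0$ for $x>t$, and $\psi(x)\asymp\eta(t)-\eta(x)$ for $x>t$ near $t$. Suppose that, for some $A>1$,
\begin{equation}\label{flat}
\psi(x)\le(x-t)^{As}\qquad\text{for all }x>t\text{ close to }t.
\end{equation}
We must show that $A\le\phi$.

\medskip
\noindent\emph{Step 1: cuts.}
Call an odd word $R$ a \emph{cut} if $t\in RJ$ and $0\in J_R$. The cylinder of a cut contains a right neighbourhood of $t$, so any two cuts are nested. Let $x\in K(t)$ be close to $t$, with $x>t$. By \eqref{flat}, case (ii) of Lemma \ref{split} holds for $[t,x]$. It gives a cut $R$ with $x-t\asymp\nr R$. So there are infinitely many cuts $R_1,R_2,\dots$, each a prefix of the next. Define
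\[
t=R_k\cdot y_k,\quad r_k=R_k\cdot0,\quad\Psi_k=\psi(r_k),\quad L_k=-s\log\nr{R_k},\quad E_k=-\log\Psi_k .
\]
Then $r_k\downarrow t$ and $L_k\gtrsim k$. Since $[0,y_k]\subset J_{R_k}$, we have $\Psi_k\asymp e^{-L_k}\psi(y_k)$. In particular $y_k>t$. Moreover,
\begin{equation}\label{test}
\psi(R_k\cdot t)=\Psi_k,\qquad R_k\cdot t-t\asymp\nr{R_k}(y_k-t).
\end{equation}
By \eqref{flat} and \eqref{test}, $\psi(y_k)\lesssim e^{-(A-1)L_k}$. Hence $y_k\to t$.

For $k$ large, apply Lemma \ref{split} to $[t,y_k]$. We get a cut $R_j$ with $y_k\in R_j'J$, $r_j\in[t,y_k]$, $0\in J_{R_j'}$ and $y_k-t\asymp\nr{R_j}$. Write $j=Q(k)$; then $Q(k)\to\infty$. The word $R_kR_j'$ is a cut.

There is no cut strictly between $R_k$ and $R_kR_j'$. Indeed, it would be $R_kv$, where $v$ is a nonempty even proper prefix of $R_j'$. Then $v$ is also a prefix of $R_j$, so $t\in vJ$ and $v\cdot0<t$. This contradicts $0\in J_{R_kv}$.

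Therefore $R_{k+1}=R_kR_{Q(k)}'$, and $[r_{k+1},r_k]=R_k\cdot[0,r_{Q(k)}]$. Together with \eqref{flat} and \eqref{test}, this gives
\begin{gather}
L_{k+1}=L_k+L_{Q(k)}+O(1),\qquad\Psi_k-\Psi_{k+1}\asymp e^{-L_k}\Psi_{Q(k)},\label{rec}\\
E_k\ge AL_{k+1}-O(1).\label{big}
\end{gather}
In particular $L_k/k\to\infty$.

\medskip
\noindent\emph{Step 2: a Fibonacci inequality.}
Call $l$ \emph{good} if $\Psi_l-\Psi_{l+1}\ge l^{-2}\Psi_l$. We have $\Psi_k\to0$ and $\prod_{i\ge2}(1-i^{-2})=\frac12$. So for each $k\ge2$ there is a first good index $k^+\ge k$, and $\Psi_{k^+}\ge\Psi_k/2$.

For a large good $l$, put $l'=Q(l)^+$. By \eqref{rec},
\[
\Psi_l\le O(l^2e^{-L_l})\Psi_{Q(l)}<\Psi_{Q(l)}/2\le\Psi_{l'} .
\]
Hence $l'<l$. Also $l'\to\infty$ as $l\to\infty$. The index $l'':=(l')'$ is good and smaller than $l'$, so $l''<Q(l)$. With $B_l:=L_{l+1}$, this means $L_l\ge B_{l'}$ and $L_{Q(l)}\ge B_{l''}$. By \eqref{rec},
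\begin{equation}\label{fibineq}
B_l\ge L_l+B_{l''}-O(1)\ge B_{l'}+B_{l''}-O(1).
\end{equation}
Again by \eqref{rec}, and then \eqref{fibineq},
\[
E_l\le L_l+E_{l'}+O(1)\le B_l-B_{l''}+E_{l'}+O(1).
\]
So $H_l:=E_l-B_l-B_{l'}$ satisfies $H_l\le H_{l'}+O(1)$. Iterating gives $H_l\le O(l)=o(B_l)$.

Comparison with \eqref{big} now yields $B_{l'}\ge(A-1-o(1))B_l$, and hence $B_{l''}\ge((A-1)^2-o(1))B_l$. By \eqref{fibineq}, $(A-1)+(A-1)^2\le1$. Thus $A\le\phi$. \qed

\subsection{The Fibonacci parameter}\label{S:fib}

Here we work with strings of digits. Define odd strings
\[
F_1=(2),\qquad F_2=(3),\qquad F_{k+1}=F_kF_{k-1}'\quad(k\ge2).
\]
Then $F_k'=F_{k-1}F_{k-2}$ for $k\ge3$, and all digits are at most $3$. Let $t=t_*$ be the number whose expansion begins with every $F_k$, $k\ge2$. It lies in $(\omega_0,\omega_1)$.

Put $r_k=F_k\cdot0$ and $r_{-1}=r_0=1$, so that $r_k\downarrow t$. For $k\ge2$ write $t=F_k\cdot y_k$. Then $y_k\in I(F_{k-1}')$, which gives
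\begin{equation}\label{yk}
y_k>r_{k-1}\quad(k\ge2),\qquad y_k<r_{k-2}\quad(k\ge3).
\end{equation}

\begin{lemma}\label{fibadm}
If $V$ is a nonempty proper suffix of $F_k$ or $F_k'$, and $0\le y\le r_{k-2}$, then $V\cdot y>t$.
\end{lemma}

\begin{proof}
For $k\le2$ the only possibility is $V=(1)$. For $k\ge3$, both strings have the form $F_{k-1}X$ with $X\in\{F_{k-2},F_{k-2}'\}$. There are four cases.
\begin{itemize}
\item If $V$ is a proper suffix of $X$, use the statement for $k-2$.
\item If $V=X=F_{k-2}'$, then $V\cdot y\ge r_{k-2}>t$.
\item If $V=X=F_{k-2}$, then $V\cdot y\ge1/3>t$ for $k=3$. For $k\ge4$, \eqref{yk} gives $y<y_{k-2}$, so $V\cdot y>t$.
\item If $V$ is longer than $X$, use the statement for $k-1$ at the point $X\cdot y$. We have $X\cdot y\le r_{k-3}$: this is clear for $k=3,4$, and for $k\ge5$ the string $X$ begins with $F_{k-3}$. \qedhere
\end{itemize}
\end{proof}

\noindent\textit{Proof of Theorem \ref{pointwise}(3).}
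By Lemma \ref{fibadm} and \eqref{yk}, $t\in\EE$, and
\[
\BB(t)\cap F_k\cdot[0,x]=F_k\cdot(\BB(t)\cap[0,x])\qquad(k\ge2,\ x\le y_k).
\]
Put $s=\eta(t)$, $\Psi_k=m_t([0,r_k])$, $L_k=-s\log\nr{F_k}$ and $E_k=-\log\Psi_k$. We have $\Psi_1>0$, because $b_2=(2)$ is free. Since $r_{k+1}=F_k\cdot r_{k-1}$ and $y_{k+1}<r_{k-1}$,
\[
\Psi_k-\Psi_{k+1}\asymp e^{-L_k}\Psi_{k-1},\qquad\Psi_{k+1}\lesssim e^{-L_k}\Psi_{k-1}\qquad(k\ge2).
\]
Thus every $\Psi_k$ is positive. By Proposition \ref{drop}, $\eta(x)<\eta(t)$ for all $x>t$, so $t\in\DD$.

We also get $E_k=L_k+E_{k-1}+O(1)$, while $0\le L_{k+1}-L_k-L_{k-1}\le\log4$. Hence, for some $c>0$,
\begin{equation}\label{asym}
L_k\sim c\,\phi^k,\qquad E_k\sim c\,\phi^{k+2}\sim\phi L_{k+1}.
\end{equation}
If $r_{k+1}<x\le r_k$, then $\eta(t)-\eta(x)\lesssim\Psi_k$ and $x-t\gtrsim\nr{F_{k+1}}$. So $\alpha^+(t)\ge\phi s$, and equality holds by part (2).

Now let $u<t$ be close to $t$. Replacing $u$ by $\min(\EE\cap[u,t])$ does not change $\eta(u)$ and does not increase $t-u$. So we may assume $u\in\EE$. Let $k$ be maximal with $u\in I(F_k)$, and write $u=F_k\cdot y$. Then $y>y_k>r_{k-1}$ and $y\notin I(F_{k-1}')$.

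The string $F_k=F_{k-1}F_{k-3}F_{k-4}$ ends with $F_{k-4}$, so $F_{k-4}\cdot y\ge u$. On the other hand, $u\in I(F_{k-3})=F_{k-4}\cdot I(F_{k-5}')$. Since $F_{k-4}$ is odd, $y\le\max I(F_{k-5}')\le r_{k-6}$. Hence
\[
r_j<y<r_{j-1}\qquad\text{for some }j\text{ with }k-5\le j\le k-1 .
\]
One of the intervals $I(F_j)$, $I(F_j')$ contains $y_k$ but not $y$. As the digits of $y_k$ are at most $3$, it follows that $y-y_k\gtrsim\nr{F_j}$. Therefore
\[
-s\log(t-u)\le L_k+L_j+O(1).
\]
Next, $[u,t]\subset F_k\cdot[0,r_{j-1}]$ and $\eta(u)\ge s$. Using Proposition \ref{drop} three times,
\begin{align*}
\eta(u)-\eta(t)&\lesssim m_u([u,t])\le e^{-L_k}m_u([u,r_{j-1}])\\
&\lesssim e^{-L_k}\big(\eta(u)-\eta(r_{j-1})\big)\lesssim e^{-L_k}\big(\eta(u)-\eta(t)+\Psi_{j-1}\big).
\end{align*}
For $k$ large, this gives $\eta(u)-\eta(t)\lesssim e^{-L_k-E_{j-1}}$. By \eqref{asym},
\[
\liminf_{u\uparrow t}\frac{\log(\eta(u)-\eta(t))}{\log(t-u)}\ge s\min_{1\le i\le5}\frac{1+\phi^{1-i}}{1+\phi^{-i}}=s\,\frac{1+\phi^{-4}}{1+\phi^{-5}}>1.05\,s .
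\]
Together with $\alpha^+(t)=\phi s$, this proves the theorem. \qed

\end{document}
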